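\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\newcommand{\iten}{\ensuremath{\widehat{\otimes}_\varepsilon}}
\newcommand{\pten}{\ensuremath{\widehat{\otimes}_\pi}}
\newcommand{\nten}{\ensuremath{\widehat{\otimes}_\nu}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\re}{\operatorname{Re}}

\title{No tensor norm preserves the Daugavet property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a separable Banach space $X$ with the Daugavet property such that $X\widehat\otimes_\alpha X$ fails this property for every tensor norm $\alpha$. The same space works for all higher tensor powers, full or symmetric. We also characterise the Daugavet spaces whose projective (or injective) tensor product with every Daugavet space has the Daugavet property. They are exactly those for which no assumption on the second factor is needed. In particular, $C[0,1]\pten Y$ and $L_1[0,1]\iten Y$ can fail the Daugavet property when $Y$ has it.
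\end{abstract}

\maketitle

\section{Introduction}

The \emph{Daugavet property} (DP) of a Banach space $X$ is the requirement that
\begin{equation}\label{eq:DE}
\|I+T\|=1+\|T\|
\end{equation}
for all operators $T$ of rank one on $X$. The basic examples are $C(K)$ with $K$ perfect and $L_1(\mu)$ with $\mu$ atomless. The spaces $C(K)\iten Y$ and $L_1(\mu)\pten Y$ then have the DP for every $Y\neq\{0\}$, and D.~Werner asked in \cite[Section 6]{werner} whether the injective and the projective tensor products always inherit the DP, from one factor or from both.

One factor is not enough, as was shown in \cite{kkw} for complex scalars and in \cite{llr} for real ones. For two factors, A.~Rueda Zoca, P.~Tradacete and I.~Villanueva \cite[Theorems 1.1 and 1.2]{rtv} proved that $L_1(\mu_1)\iten L_1(\mu_2)$ has the DP if both measures are atomless, and that $X\pten Y$ has it if $X$ and $Y$ are $L_1$-preduals with the DP. These theorems were extended by means of the weak operator Daugavet property (WODP). This property passes to projective tensor products and to projective symmetric powers \cite{mr}, and $X\iten Y$ has the DP when $X^*$ and $Y^*$ have the WODP \cite{rz}.

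Recently S.~Hamad showed that the WODP is strictly stronger than the DP \cite{ham1}, and then answered Werner's question in the negative \cite{ham2}. He constructed one Daugavet space whose injective square has a strongly exposed point in its unit ball, and another whose projective square has a weak-star strongly exposed point in its dual ball. Each example is designed for one of the two extreme tensor norms. This leaves two natural problems.

\begin{question}\label{q1}
Is there any tensor norm, or any symmetric tensor norm, which preserves the Daugavet property?
\end{question}

\begin{question}\label{q2}
For which Daugavet spaces $X$ does $X\pten Y$ (or $X\iten Y$) have the DP whenever $Y$ has it?
\end{question}

Our main results answer both questions.

\begin{theorem}\label{thm:A}
There is a separable Banach space $X$ with the Daugavet property for which the following holds. Let $N\geq2$, and let $\alpha$ be a norm on $\otimes^NX$, or on the symmetric tensor product $\otimes^{s,N}X$, such that
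\begin{equation}\label{eq:mmp}
\alpha(A^{\otimes N}u)\leq\|A\|^N\alpha(u)
\end{equation}
for every tensor $u$ and every operator $A$ on $X$. Then there is a finite-rank operator $T$ on the completion with
$$\|I+T\|=\|I-T\|=\|T\|.$$
In particular, the completion fails the Daugavet property.
\end{theorem}

Every tensor norm and every symmetric tensor norm satisfies \eqref{eq:mmp}, by the metric mapping property. Thus the theorem covers $X\iten X$ and $X\pten X$ simultaneously, together with all the tensor norms between them and all the spaces $\widehat\otimes_{\pi,s,N}X$ and $\widehat\otimes_{\varepsilon,s,N}X$.

\begin{theorem}\label{thm:B}
Let $\nu\in\{\varepsilon,\pi\}$ and let $X$ have the Daugavet property. The following are equivalent:
\begin{enumerate}
\item $X\nten Y$ has the DP for every Banach space $Y$ with the DP.
\item $X\nten Y$ has the DP for every Banach space $Y\neq\{0\}$.
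\item $X$ has the $\nu$-splitting property (Definition \ref{def:split}).
\end{enumerate}
For $\nu=\varepsilon$ it is enough to consider separable spaces $Y$ in (1).
\end{theorem}

So the one-factor and two-factor forms of Werner's question have the same answer for each individual Daugavet space $X$, and the answer can be read off from $X$ and $X^*$.

Section \ref{sec:A} contains the proof of Theorem \ref{thm:A}. No tensor norm is computed there. Instead, we write a multiple of $T\pm I$ as an absolutely convex combination of tensor powers of contractions. In Section \ref{sec:split} we introduce the splitting properties and give a criterion for them, and in Section \ref{sec:B} we prove Theorem \ref{thm:B}.

Section \ref{sec:more} gives three complements. The two theorems of \cite{rtv} become false if one of the factors is only assumed to have the DP. The space of Theorem \ref{thm:A} exhibits both phenomena of \cite{ham2} at once. Finally, condition \eqref{eq:mmp} cannot be replaced by $\varepsilon\leq\alpha\leq\pi$ for this space.

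\subsection{Terminology}
All Banach spaces are real. We write $B_X$ and $S_X$ for the unit ball and sphere of $X$, and a \emph{contraction} is a linear operator of norm at most one. A \emph{slice} is a non-empty intersection of $B_X$ with an open half-space. By \cite{kssw}, $X$ has the DP if and only if $\sup_{y\in S}\|x+y\|=2$ for every $x\in S_X$ and every slice $S$. We also use the following facts about a space $X$ with the DP.
\begin{itemize}
\item[(D1)] Every finite-rank operator on $X$ satisfies \eqref{eq:DE} \cite[Theorem 2.3]{kssw}.
\item[(D2)] If $M\subseteq X$ is finite-dimensional and $\eta>0$, then every slice contains a slice $S$ such that $\|m+tx\|\geq(1-\eta)(\|m\|+|t|)$ for all $x\in S$, $m\in M$ and $t\in\R$ \cite[Lemma 2.8]{kssw}.
\item[(D3)] $\sup_{y\in U}\|x+y\|=2$ for every $x\in S_X$ and every non-empty relatively weakly open set $U\subseteq B_X$ \cite[Lemma 3]{shv}.
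\end{itemize}
We identify $(X\pten Y)^*$ with $L(Y,X^*)$, and we regard the elements of $X\iten Y$ as operators from $Y^*$ to $X$. Every slice of $B_{X\pten Y}$ contains a tensor $x\otimes y$ with $x\in S_X$ and $y\in S_Y$. See \cite{df,flo} for tensor norms and symmetric tensor products.

\section{A Daugavet space whose tensor powers fail the Daugavet property}\label{sec:A}

We begin with two ways of producing Daugavet spaces. They are simple cases of familiar facts about rich subspaces \cite{kkw} and about quotients \cite{kshw}.

\begin{lemma}\label{lem:sub}
Let $O$ be a dense open subset, without isolated points, of a compact Hausdorff space $K$. Every closed subspace $Y$ of $C(K)$ containing $C_0(O)$ has the DP.
\end{lemma}

\begin{proof}
Let $f_0\in S_Y$, $f\in B_Y$ and $\eta>0$. Choose continuous functions $0\leq\psi_k\leq1$ of norm one with disjoint supports inside $O\cap\{|f_0|>1-\eta\}$. The functions $f_k=f+\psi_k(f_0-f)$ belong to $B_Y$, converge weakly to $f$, and satisfy $\|f_0+f_k\|>2-2\eta$.
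\end{proof}

\begin{lemma}\label{lem:quot}
Let $D$ have the DP, let $M\subseteq D$ be finite-dimensional, and let $\mathcal N$ be a closed subspace of $\ell_1(M)$. Then $X=\ell_1(D)/\mathcal N$ has the DP.
\end{lemma}

\begin{proof}
Let $\iota_n:D\to X$ be induced by the $n$-th summand, so that $B_X$ is the closed convex hull of $\bigcup_n\iota_n(B_D)$. Take $x\in S_X$, represented by $(f_k)$, a slice $S$ and $\eta>0$. Some $\iota_n(B_D)$ meets $S$. By (D2) there is $f\in B_D$ with $\iota_nf\in S$ and $\|h+f\|\geq(1-\eta)(\|h\|+1)$ for all $h\in M+\R f_n$. Every representative of $x+\iota_nf$ is obtained by adding $f$ to the $n$-th entry of a representative of $x$, and that entry lies in $M+\R f_n$. Hence $\|x+\iota_nf\|\geq2(1-\eta)$.
\end{proof}

We now define the space. Let $H$ be $\mathbb C^2$, considered as a real Euclidean space with norm $|\cdot|$ and inner product $\langle\cdot,\cdot\rangle$. Let $D$ consist of those $f\in C(S_H\times[0,1])$ for which there are $p(f)\in H$ and $\phi(f)\in\R$ with
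$$f(t,0)=\langle p(f),t\rangle,\qquad f(t,1)=\tfrac12\langle p(f),t\rangle+\phi(f)\qquad(t\in S_H).$$
This space contains $D_0=C_0(S_H\times(0,1))$, so it has the DP by Lemma \ref{lem:sub}. Clearly
\begin{equation}\label{eq:pphi}
|p(f)|\leq\|f\|,\qquad \tfrac12|p(f)|+|\phi(f)|\leq\|f\|.
\end{equation}
For $e\in H$ put $(je)(t,r)=(1-\frac r2)\langle e,t\rangle$, and put $\rho(t,r)=r$. Then $D=jH\oplus\R\rho\oplus D_0$ and
\begin{equation}\label{eq:jrho}
\|je+c\rho\|=\max\{|e|,\tfrac12|e|+|c|\}.
\end{equation}
Hence the component $f^\circ=f-jp(f)-\phi(f)\rho$ of $f$ in $D_0$ satisfies $\|f^\circ\|\leq2\|f\|$.

Fix a dense sequence $(s_n)$ in $S_H$. We define $X$ to be $H\oplus H\oplus\ell_1(D_0)$, with the quotient norm given by the surjection
$$\ell_1(D)\ni(f_n)\longmapsto\Big(\sum_np(f_n),\ \sum_n\phi(f_n)s_n,\ (f_n^\circ)_n\Big).$$
The kernel is contained in $\ell_1(jH\oplus\R\rho)$. So $X$ is separable, and it has the DP by Lemma \ref{lem:quot}. With $\iota_n:D\to X$ as in that lemma, every operator $A$ defined on $X$ has norm $\sup_n\|A\iota_n\|$.

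Let $J_1,J_2:H\to X$ and $P_1,P_2:X\to H$ be the inclusions of, and the projections onto, the first two summands. All four are contractions, because
$$J_1e=\iota_n(je),\quad J_2s_n=\iota_n\rho,\quad P_1\iota_nf=p(f),\quad P_2\iota_nf=\phi(f)s_n$$
for every $n$. For $m\in C(S_H\times S_H)$, let $M_m$ be the operator on $X$ which vanishes on the first two summands and multiplies the $n$-th entry $h_n(t,r)$ of the third by $m(s_n,t)$. Thus
$$M_m\iota_nf=\iota_n\big(m(s_n,\cdot)f^\circ\big),\qquad I=J_1P_1+J_2P_2+M_1.$$
For an orthogonal map $g$ of $H$ put $U_g=J_1gP_2$. We say that an operator $A$ on $X$ is \emph{free at $g$} if $\|U_g\pm aA\|\leq1$ for some $a>0$, and hence for all smaller $a$. By convexity, these operators form a linear space.

\begin{lemma}\label{lem:free}
The operators $J_1P_1$ and $J_2P_2$ are free at every $g$. The operator $M_m$ is free at $g$ if $m$ vanishes on a neighbourhood of $\{(s,\pm gs):s\in S_H\}$.
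\end{lemma}

\begin{proof}
For $f\in B_D$ we have
\begin{align*}
(U_g\pm\tfrac12J_1P_1)\iota_nf&=J_1\big(\phi(f)gs_n\pm\tfrac12p(f)\big),\\
(U_g\pm\tfrac12J_2P_2)\iota_nf&=\phi(f)\,\iota_n\big(jgs_n\pm\tfrac12\rho\big),\\
(U_g\pm aM_m)\iota_nf&=\iota_n\big(\phi(f)jgs_n\pm a\,m(s_n,\cdot)f^\circ\big).
\end{align*}
The first two vectors lie in $B_X$ by \eqref{eq:pphi} and \eqref{eq:jrho}. By compactness there is $a>0$ with $2a|m(s,t)|\leq1-|\langle gs,t\rangle|$ for all $s,t\in S_H$. For this $a$, the function in the third line is bounded by one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
\emph{Step 1: a decomposition of the identity.} Let $\Gamma$ be the group of $2N$-th roots of unity, acting on $H=\mathbb C^2$ by scalar multiplication. For $k=0,\dots,N$ put
$$g_k(e_1,e_2)=(\mathrm e^{ik}e_1,\ \mathrm e^{-i(N-1)k}e_2),\qquad C_k=\{(s,\zeta g_ks):s\in S_H,\ \zeta\in\Gamma\}.$$
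If $C_k$ meets $C_l$, then $\mathrm e^{i(k-l)}$ or $\mathrm e^{i(N-1)(k-l)}$ is a root of unity. Since $N\geq2$, this forces $k=l$. Hence there is a continuous partition of unity $m_0,\dots,m_N$ on $S_H\times S_H$ with $m_k=1$ near $C_k$. Put
$$A_k=M_{m_k}+\frac{J_1P_1+J_2P_2}{N+1},\qquad A_\sigma=\sum_{k\in\sigma}A_k\quad(\sigma\subseteq\{0,\dots,N\}).$$
Then $A_0+\dots+A_N=I$. Since $-1\in\Gamma$, Lemma \ref{lem:free} gives $a>0$ such that
\begin{equation}\label{eq:free}
\|U_{\zeta g_k}+tA_\sigma\|\leq1\qquad(\zeta\in\Gamma,\ k\notin\sigma,\ |t|\leq a).
\end{equation}
Each product $A_{k_1}\otimes\dots\otimes A_{k_N}$ omits one of the $N+1$ indices, so its coefficient in $\sum_\sigma(-1)^{|\sigma|}A_\sigma^{\otimes N}$ is zero. Writing $\Sigma$ for the family of proper subsets of $\{0,\dots,N\}$, we get
\begin{equation}\label{eq:incl}
I^{\otimes N}=\sum_{\sigma\in\Sigma}(-1)^{N-|\sigma|}A_\sigma^{\otimes N}.
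\end{equation}

\emph{Step 2: averaging.} Let $\zeta,\omega$ be independent and uniformly distributed on $\Gamma$. Then $\zeta^N$ and $\omega^N$ are independent random signs. Define the finite-rank operators
$$S_k=\E\,\zeta^NU_{\zeta g_k}^{\otimes N}.$$
We have $\E\,\zeta^NQ(\zeta)=0$ for every polynomial $Q$ of degree less than $N$ in $\re\zeta$ and $\operatorname{Im}\zeta$. Also $\E\,\omega^N(\re\omega)^N=2^{1-N}$. Since $U_{\zeta g_k}$ is real-linear in $\zeta$, expanding the tensor power gives
$$\E\,(\zeta^N\pm\omega^N)\big(U_{\zeta g_k}+a\re(\omega)A_\sigma\big)^{\otimes N}=S_k\pm cA_\sigma^{\otimes N},\qquad c=2^{1-N}a^N.$$
All these operators are linear combinations of tensor powers, so they act boundedly on the $\alpha$-completion, in both the full and the symmetric case. As $\E|\zeta^N\pm\omega^N|=1$, it follows from \eqref{eq:mmp} and \eqref{eq:free} that
$$\|S_k\pm cA_\sigma^{\otimes N}\|\leq1\qquad(k\notin\sigma).$$
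Choose $k(\sigma)\notin\sigma$ for each $\sigma\in\Sigma$, and set $T=c^{-1}\sum_{\sigma\in\Sigma}S_{k(\sigma)}$. By \eqref{eq:incl},
\begin{equation}\label{eq:upper}
\|T\pm I\|\leq|\Sigma|/c.
\end{equation}

\emph{Step 3: the norm of $T$.} Let $\theta\in\otimes^{s,N}H$ be the non-zero tensor determined by
$$\langle\theta,e^{\otimes N}\rangle=\re(e_1^{N-1}e_2)\qquad(e=(e_1,e_2)\in H).$$
This polynomial is invariant under $g_k$, and the action of $\zeta\in\Gamma$ multiplies it by the sign $\zeta^N$. Hence $(\zeta g_k)^{\otimes N}\theta=\zeta^N\theta$. Put $u_l=J_l^{\otimes N}\theta$ for $l=1,2$. Then $S_ku_2=u_1$ for every $k$, so $Tu_2=(|\Sigma|/c)u_1$. Moreover $u_2=(J_2P_1)^{\otimes N}u_1$, which gives $0<\alpha(u_2)\leq\alpha(u_1)$. Thus $\|T\|\geq|\Sigma|/c$.

Since $2\|T\|\leq\|T+I\|+\|T-I\|$, we conclude from \eqref{eq:upper} that $\|I\pm T\|=\|T\|$. By (D1), the completion fails the DP.
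\end{proof}

\section{The splitting properties}\label{sec:split}

From now on $X$ is an arbitrary non-zero Banach space, unless stated otherwise. To treat the two norms together, we use a dual pair $(Z,W)$, and we attach a space $\widetilde F$ to each finite-dimensional subspace $F$ of $Z$:
$$
\begin{array}{llll}
Z=X,&W=X^*,&\widetilde F=F&\text{if }\nu=\varepsilon,\\
Z=X^*,&W=X,&\widetilde F=X^*&\text{if }\nu=\pi.
\end{array}
$$
In both cases $Z\subseteq W^*$ and $W\subseteq Z^*\subseteq W^{**}$ canonically.

\begin{definition}\label{def:split}
We say that $X$ has the \emph{$\nu$-splitting property} if, given $z_0\in S_Z$, finite-dimensional subspaces $F\subseteq Z$ and $E\subseteq W$, and $\eta>0$, there are an operator $T:\widetilde F\to Z$ and a vector $z\in Z$ such that
\begin{itemize}
\item[(a)] $\|Tf\pm z\|\leq1$ for all $f\in B_{\widetilde F}$;
\item[(b)] $|\langle Tf-f,e\rangle|<\eta$ for all $f\in B_F$ and $e\in B_E$;
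\item[(c)] $\|z_0+z\|>2-\eta$.
\end{itemize}
\end{definition}

This definition and the next proof are in the spirit of the operator Daugavet properties of \cite{rtv,mr}. Condition (a) is what allows an arbitrary second factor.

\begin{proposition}\label{prop:suff}
If $X$ has the $\nu$-splitting property, then $X\nten Y$ has the DP for every $Y\neq\{0\}$.
\end{proposition}

\begin{proof}
Fix $u\in X\otimes Y$ and $G\in(X\nten Y)^*$, both of norm one, and $0<\delta<1$. It suffices to find $v$ in the unit ball with $G(v)>1-2\delta$ and $\|u+v\|>2-4\delta$.

Let $\nu=\pi$ and $u=\sum x_k\otimes y_k$. Choose $B\in S_{L(Y,X^*)}$ with $B(u)=1$, then $y\in S_Y$ with $\|Gy\|>1-\delta$, and $y^*\in S_{Y^*}$ with $y^*(y)=1$. Apply the definition to $z_0=Gy/\|Gy\|$, $F=\spn\{By_k\}$ and $E=\spn\{x_k\}$, with $\eta\leq\delta$ so small that $(TB)(u)>1-\delta$. By (a), the operator $R=y^*(\cdot)z$ satisfies $\|TB\pm R\|\leq1$. By (c), there is $x\in S_X$ with $z_0(x),z(x)>1-\delta$. For $v=x\otimes y$ we have $G(v)>1-2\delta$ and $R(v)>1-\delta$. It follows that $|R(u)|<\delta$ and $|(TB)(v)|<\delta$, so $(TB+R)(u+v)>2-4\delta$.

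Let $\nu=\varepsilon$. Choose $y^*\in S_{Y^*}$ such that $z_0=u(y^*)$ has norm one, and $y\in S_Y$ with $y^*(y)>1-\delta$. Choose also $w=\sum x_k\otimes y_k$ in the unit ball with $G(w)>1-\delta$. Apply the definition to $F=\spn\{x_k\}$ and $E=\spn\{G(\cdot\otimes y_k)\}$, with $\eta\leq\delta$ so small that $w'=\sum Tx_k\otimes y_k$ satisfies $G(w')>1-\delta$. By (a), $\|w'\pm z\otimes y\|\leq1$, so $v=w'+z\otimes y$ satisfies $G(v)>1-2\delta$. Take $x^*\in S_{X^*}$ with $x^*(z_0),x^*(z)>1-\delta$. Then $|x^*(Tf)|<\delta$ on $B_F$ by (a), and hence $(x^*\otimes y^*)(u+v)>2-4\delta$.
\end{proof}

The tensor products in the next section yield only a weaker form of splitting, in which (b) holds up to an error that factors through a $C(K)$-space. We will remove this error using $L$-structure. (Centralizers were used for sufficient conditions for the DP in \cite{br}.)

Recall that a projection $Q$ on $W$ is an \emph{$L$-projection} if $\|w\|=\|Qw\|+\|w-Qw\|$ for all $w$. In that case $W^*$ is the $\ell_\infty$-sum of the ranges of $Q^*$ and $(I-Q)^*$. We need three classical facts.
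\begin{itemize}
\item[(L1)] The $L$-projections on $W$ form a complete Boolean algebra, and the range of a supremum is the closed span of the ranges. Their closed linear span $\operatorname{Cun}(W)$ is the algebra of continuous functions on the Stone space of this Boolean algebra \cite[Theorems I.1.10 and I.3.14]{hww}.
\item[(L2)] Let $S$ be in the centralizer of $W^*$, that is, let every extreme point of $B_{W^{**}}$ be an eigenvector of $S^*$. Then $S$ is the adjoint of an element of $\operatorname{Cun}(W)$ \cite[Theorem I.3.14]{hww}.
\item[(L3)] A Banach space is isometric to an $L_1$-space if and only if its dual is $1$-injective \cite{gro}.
\end{itemize}

For $0<\delta<1/2$, let $F_\delta$ be $\widetilde F\oplus\R$ with the norm
$$\|(f,t)\|=\max\{\|f\|,\ \delta\|f\|+|t|\},$$
and let $\tau\in S_{F_\delta^*}$ be the functional $\tau(f,t)=t$.

\begin{proposition}\label{prop:crit}
Let $X$ have the DP. Suppose that for all $z_0,F,E$ as in Definition \ref{def:split} and all $0<\delta<1/2$ there are a $C(K)$-space $C$, contractions $\Psi:F_\delta\oplus_\infty C\to Z$ and $J:\widetilde F\to C$, and vectors $v\in B_{F_\delta}$ and $h\in B_C$ such that
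\begin{itemize}
\item[(i)] $|\langle\Psi((f,0),Jf)-f,e\rangle|\leq3\delta$ for all $f\in B_F$ and $e\in B_E$;
\item[(ii)] $\tau(v)>1-\delta^2$ and $\|z_0+\Psi(v,h)\|\geq2-20\delta$.
\end{itemize}
Then $X$ has the $\nu$-splitting property.
\end{proposition}

\begin{proof}
It is enough to obtain (a)--(c) with $T$ and $z$ taking values in $W^*$. For $\nu=\pi$ this is no change. For $\nu=\varepsilon$, condition (a) says that $(T,z)$ lies in the unit ball of $L(F\oplus_\infty\R,X^{**})=L(F\oplus_\infty\R,X)^{**}$ \cite{dean}. Conditions (b) and (c) are weak-star open, so Goldstine's theorem applies.

Take a maximal disjoint family of non-zero $L$-projections on $W$ whose ranges are $L_1$-spaces, and let $Q$ be its supremum. Then $QW=L_1(\mu)$, where we may take $\mu$ to be a disjoint sum of finite measures. No non-zero $L$-projection below $I-Q$ has an $L_1$-space as its range. Fix $z_0\in S_Z$.

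\emph{Step 1: passing to the limit.} Given data as in the hypothesis, define $Tf=\Psi((f,0),0)$ on $\widetilde F$, and $R(g,t)=\Psi((0,(1-\delta)t),g)$ on $C\oplus_\infty\R$. We have $\|(f,(1-\delta)t)\|\leq\max\{\|f\|,|t|\}$. Moreover, $\tau(v)>1-\delta^2$ implies $\|v-(0,1-\delta)\|\leq2\delta$, and so $\|R(h,1)-\Psi(v,h)\|\leq2\delta$.

Direct the triples $i=(F,E,\delta)$ in the natural way, and replace $C,J,h$ by $C\oplus_\infty\R$, $(J,0)$, $(h,1)$. We obtain $C(K)$-spaces $C_i$, contractions $T_i,R_i,J_i$ and vectors $h_i\in B_{C_i}$ with
\begin{gather*}
\|T_if+R_ig\|\leq\max\{\|f\|,\|g\|\},\qquad\|z_0+R_ih_i\|\to2,\\
\langle T_if+R_iJ_if,w\rangle\to\langle f,w\rangle\qquad(f\in Z,\ w\in W).
\end{gather*}
Let $\mathcal U$ be an ultrafilter containing the tails of the index set. The ultraproduct $L=(C_i^*)_{\mathcal U}$ is an $L_1$-space. Define contractions $\mathcal R:W\to L$ and $\mathcal J:L\to Z^*$ by
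$$\mathcal Rw=(R_i^*w)_i,\qquad\mathcal J\big((\lambda_i)_i\big)(f)=\lim_{\mathcal U}\lambda_i(J_if),$$
and put $B=\mathcal J\mathcal R$. Then
\begin{equation}\label{eq:limT}
(w-Bw)(f)=\lim_{\mathcal U}\langle T_if,w\rangle.
\end{equation}
Since $\|T_i^*w\|+\|R_i^*w\|\leq\|w\|$, we get
\begin{equation}\label{eq:chain}
\|w\|\leq\|w-Bw\|+\|Bw\|\leq\|w-Bw\|+\|\mathcal Rw\|\leq\|w\|.
\end{equation}
In particular, $\|Bw\|=\|\mathcal Rw\|$.

\emph{Step 2: $B(I-Q)=0$.} Regard $B$ as a map into $W^{**}$, and let $S:W^*\to W^*$ be the restriction of its adjoint. By \eqref{eq:chain}, $\|S\varphi+(I-S)\psi\|\leq\max\{\|\varphi\|,\|\psi\|\}$. Therefore $\|S^*\xi\|+\|\xi-S^*\xi\|\leq\|\xi\|$ for all $\xi\in W^{**}$, and every extreme point of $B_{W^{**}}$ is an eigenvector of $S^*$. By (L2), $B$ takes its values in $W$ and belongs to $\operatorname{Cun}(W)$.

Suppose that $B(I-Q)\neq0$. In the representation (L1), choose a non-empty clopen set on which this function does not vanish. This gives a non-zero $L$-projection $Q'\leq I-Q$ and an operator $B'\in\operatorname{Cun}(W)$ with $BB'=Q'$. For $w\in M:=Q'W$ we have $\|\mathcal RB'w\|=\|BB'w\|=\|w\|$ and $\mathcal J\mathcal RB'w=w$. So the canonical embedding of $M$ in $M^{**}$ factors through $L$ by the contractions $\mathcal RB'|_M$ and $(Q')^{**}\mathcal J$. Taking adjoints, the identity of $M^*$ factors through $L^*$ by contractions. By (L3), $M$ is an $L_1$-space, contrary to the choice of $Q$.

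\emph{Step 3: conclusion.} Fix $F$, $E$ and $0<\eta<1$. Assume first that $\|Q^*z_0\|<1$, and put
$$Tf=Q^*f+(I-Q)^*T_if,\qquad z=(I-Q)^*R_ih_i.$$
Condition (a) holds. By \eqref{eq:limT} and Step 2, $\langle Tf-f,e\rangle=\langle T_if-f,(I-Q)e\rangle$ tends to zero along $\mathcal U$. Since $\|Q^*(z_0+R_ih_i)\|\leq1+\|Q^*z_0\|<2$, we also have
$$\|z_0+z\|\geq\|(I-Q)^*(z_0+R_ih_i)\|\to2.$$
Thus (b) and (c) hold for a suitable $i$.

For general $z_0$, let $\varphi\in L_\infty(\mu)$ represent $z_0$ on $QW$, and put $\Omega=\{|\varphi|>1-\eta/2\}$. Suppose that $\Omega$ contains a sequence of disjoint sets of positive measure. The corresponding $L$-projections $Q_k$ on $W$ tend to zero pointwise, so $T=(I-Q_k)^*$ and $z=Q_k^*z_0$ work for large $k$.

Otherwise $\Omega$ is a finite union of atoms, with normalised indicators $a_1,\dots,a_n\in W$. If $n=0$, then $\|Q^*z_0\|<1$ and we are done. If $n\geq1$, then $W$ has an $L$-projection of rank one and fails the DP, so $\nu=\varepsilon$ and $Z=X$. By (D3) there is $z_1\in B_X$ with $|a_k(z_1)|<1/2$ for all $k$ and $\|z_0+z_1\|>2-\eta/4$. On the other hand, $\|Q^*(z_0+z_1)\|\leq2-\eta/2$. Hence the case already proved applies to $z_0'=(z_0+z_1)/\|z_0+z_1\|$. It gives $T$ and $z$ satisfying (a), (b) and $\|z_0'+z\|>2-\eta/4$. Finally,
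$$\|z_0+z\|\geq\|z_0+z_1+2z\|-2\geq2\|z_0'+z\|-\tfrac\eta4-2>2-\eta,$$
which is (c).
\end{proof}

\section{The Daugavet property of the second factor does not help}\label{sec:B}

In Theorem \ref{thm:B}, the implication (3)$\Rightarrow$(2) is Proposition \ref{prop:suff}, and (2)$\Rightarrow$(1) is trivial. It remains to deduce the hypothesis of Proposition \ref{prop:crit} from (1). In both proofs below, $z_0$, $F$, $E$ and $\delta$ are fixed as in that proposition.

\begin{proof}[Proof of Theorem \ref{thm:B} for $\nu=\pi$]
Let $K$ be the dual ball of $F_\delta=X^*\oplus\R$ with its weak-star topology, and let $C=C(K\times[0,1])$. We identify $F_\delta$ with a subspace of $C$ whose elements do not depend on the second variable. By Lemma \ref{lem:sub}, the space
$$Y=\{y\in C:y(\cdot,0)\in F_\delta\}$$
has the DP. Hence so does $X\pten Y$. Put $Jf=(f,0)\in Y$ for $f\in X^*$, and write $y(\cdot,0)=(Py,\tau(y))$. Both $P:Y\to X^*$ and $z_0\otimes\tau$ are norm-one functionals on $X\pten Y$.

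As in \cite[Proposition 3.1]{rtv}, we apply (D2) to the subspace $E\otimes JF$ and the slice $\{z_0\otimes\tau>1-\delta^2\}$, and then use the Hahn--Banach theorem. This gives $x\in S_X$, $h\in S_Y$ and a contraction $G:Y\to X^*$ with
$$z_0(x)\tau(h)>1-\delta^2,\qquad(Gh)(x)=1-\delta,\qquad G=(1-\delta)P\ \text{ on }E\otimes JF.$$
After changing the signs of both $x$ and $h$ if necessary, $z_0(x)$ and $\tau(h)$ exceed $1-\delta^2$.

Let $\psi_n(k,r)=(1-r)^n$. Using a free ultrafilter on $\mathbb N$, define
$$\Psi(b,g)=w^*\text{-}\lim_nG\big(\psi_nb+(1-\psi_n)g\big)\qquad(b\in F_\delta,\ g\in C).$$
This is a contraction on $F_\delta\oplus_\infty C$. For $y\in Y$ the functions $\psi_n\cdot(y(\cdot,0)-y)$ tend to zero uniformly, so $\Psi(y(\cdot,0),y)=Gy$. Taking $y=Jf$ gives (i). Taking $y=h$ gives (ii), with $v=h(\cdot,0)$.
\end{proof}

For the injective norm we need a Daugavet subspace of $L_1$ whose elements are almost constant outside small sets. The construction is due to Bourgain and Rosenthal \cite{bros} and, for the DP, to Kadets and Werner \cite{kw}. We include a proof of the version that we use.

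\begin{lemma}\label{lem:thin}
For every $0<\delta<1$ there are a probability $\mathbb P$ and a separable subspace $V$ of $L_1(\mathbb P)$, containing the constants and having the DP, with the following property. For each $v\in V$ there is $c\in\R$ with $|c|\leq\|v\|$ and $\mathbb P(|v-c|>\delta\|v\|)\leq\delta$.
\end{lemma}

\begin{proof}
For $1<p<2$, let $\gamma$ be the mean-zero $p$-stable variable with $\E\,\mathrm e^{-s\gamma}=\mathrm e^{s^p}$ for $s\geq0$ \cite[Proposition 1.2.12]{st}. Put $\xi=1+\gamma$. As $p\to1$,
$$\E(\mathrm e^{-\xi}-1)^2=\mathrm e^{2^p-2}-1\to0.$$
Hence $\xi\to0$ in probability and $\E\xi^-\to0$. It follows that $\|\xi\|_1\to1$, and that $\|\gamma\|_1=2\E(1-\xi)^+\geq1$ for $p$ near $1$.

We work on $[0,1]^{\mathbb N}$ with the metric $d(v,w)=\E\min\{1,|v-w|\}$. Let $V_0$ be the constants and put $\eta_n=2^{-n-1}\delta^2$. Suppose that $V_n$ is finite-dimensional and depends on finitely many coordinates, and let $u\in S_{V_n}$. Take independent copies $\gamma_1,\dots,\gamma_m$ of $\gamma$ on new coordinates. Put $\xi_k=1+\gamma_k$ and $V_{n+1}=V_n+\spn\{u\xi_k\}$. We claim that $p$ and $m$ can be chosen so that
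\begin{itemize}
\item[($\alpha$)] $\|u\xi_k\|\leq1+\eta_n$ and $\|w+u\xi_k\|\geq2-\eta_n$ for all $w\in S_{V_n}$;
\item[($\beta$)] $\|u-\frac1m\sum_ku\xi_k\|\leq\eta_n$;
\item[($\gamma$)] every $v\in B_{V_{n+1}}$ is within $d$-distance $\eta_n$ of $B_{V_n}$.
\end{itemize}
Condition ($\alpha$) holds for $p$ near $1$, because $u\xi_k\to0$ in probability, $\|u\xi_k\|\to1$, and $B_{V_n}$ is uniformly integrable.

For ($\gamma$), write $v=w+u\sum a_k\gamma_k$ with $w\in V_n$. Conditioning on the old coordinates gives $\|w\|\leq1$, so $\|\sum a_k\gamma_k\|\leq2$. Separating the positive and negative coefficients, stability gives $\sum a_k\gamma_k=b'\gamma'-b''\gamma''$, where $\gamma',\gamma''$ are independent copies of $\gamma$ and $b',b''\geq0$. Conditioning again gives $b',b''\leq2$. Thus $w'=w-(b'-b'')u$ lies in $3B_{V_n}$, and
$$v-w'=u\big(b'(1+\gamma')-b''(1+\gamma'')\big)\to0$$
in probability as $p\to1$, uniformly in $m$ and $v$. By uniform integrability, $\|w'\|\leq1+o(1)$, with the same uniformity. So ($\gamma$) holds for $p$ near $1$ and all $m$. With $p$ fixed, ($\beta$) follows for large $m$ from the law of large numbers.

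Let $V$ be the closure of $\bigcup_nV_n$, where the vectors $u$ are chosen so that each member of a dense subset of $\bigcup_nS_{V_n}$ is used infinitely often. By ($\alpha$) and ($\beta$), $V$ satisfies the slice characterisation of the DP. By ($\gamma$), every $v\in B_V$ is within $d$-distance $\delta^2$ of a constant in $[-1,1]$. Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B} for $\nu=\varepsilon$]
Now $F_\delta=F\oplus\R$ is finite-dimensional. Let $(s_k)$ be dense in $S_{F_\delta^*}$, take $V$ from Lemma \ref{lem:thin}, and put
$$Y=\ell_1(V)\Big/\Big\{(c_k)\in\ell_1:\sum_kc_ks_k=0\Big\},$$
where scalars are regarded as constant functions. The space $Y$ is separable and has the DP by Lemma \ref{lem:quot}. Hence $X\iten Y$ has the DP. Sending $\sum c_ks_k$ to the class of $(c_k)$ defines a contraction $\kappa:F_\delta^*\to Y$.

Let $C=\ell_\infty(L_\infty(\mathbb P))$. If $g\in C$ and $b\in F_\delta$ satisfy $\E g_k=s_k(b)$ for all $k$, then $g$ defines a functional $[g]\in Y^*$ with $\|[g]\|\leq\|g\|$ and $\kappa^*[g]=b$. By the Hahn--Banach theorem, every element of $B_{Y^*}$ has this form with $g\in B_C$. Taking $g=(s_k(b))_k$ shows that $\kappa$ is an isometry. Put $Jf=(s_k(f,0))_k\in C$ for $f\in F$.

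The map $\kappa^*$, followed by the projection of $F_\delta$ onto $F$, is an element of $B_{X\iten Y}$ which sends $[Jf]$ to $f$. So (D3) gives $w\in B_{X\iten Y}$ with
\begin{equation}\label{eq:w}
|\langle w[Jf]-f,e\rangle|<\delta\qquad(f\in B_F,\ e\in B_E)
\end{equation}
and $\|z_0\otimes\kappa\tau+w\|>2-\delta^2$. Hence there are $x^*\in S_{X^*}$ and $[h]\in B_{Y^*}$, with $h\in B_C$, such that the three numbers
$$x^*(z_0),\qquad\tau(v),\qquad[h](y)$$
exceed $1-\delta^2$. Here $v=\kappa^*[h]\in B_{F_\delta}$ and $y=(x^*\otimes I)w\in B_Y$.

Represent $y$ by $(y_k)\in\ell_1(V)$ with $\sum\|y_k\|\leq2$. Choose constants $c_k$ with $|c_k|\leq\|y_k\|$, and sets $\Omega_k$ with $\mathbb P(\Omega_k)\leq\delta$, such that $|y_k-c_k|\leq\delta\|y_k\|$ outside $\Omega_k$. Define $\Lambda:F_\delta\oplus_\infty C\to C$ by
$$\Lambda(b,g)_k=s_k(b)+d_k-\E d_k,\qquad d_k=(g_k-s_k(b))\chi_{\Omega_k}.$$
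Then $\|\Lambda\|\leq1+2\delta$, $\E\Lambda(b,g)_k=s_k(b)$ and $\Lambda((f,0),Jf)=Jf$. Therefore
$$\Psi(b,g)=(1+2\delta)^{-1}w[\Lambda(b,g)]$$
is a well-defined contraction, and (i) follows from \eqref{eq:w}.

The function $r_k=h_k-\Lambda(v,h)_k$ has mean zero. It is bounded by $2\delta$ on $\Omega_k$ and by $3$ elsewhere. Hence
$$|\E r_ky_k|=|\E r_k(y_k-c_k)|\leq4\delta\|y_k\|+3\delta\|y_k\|.$$
Summing over $k$ gives $[\Lambda(v,h)](y)\geq1-\delta^2-14\delta$. Consequently
$$x^*\big(z_0+\Psi(v,h)\big)\geq1-\delta^2+\frac{1-15\delta}{1+2\delta}\geq2-18\delta,$$
which proves (ii).
\end{proof}

\section{Further consequences}\label{sec:more}

\subsection{Tensor products with a classical factor}

\begin{corollary}\label{cor:classical}
If $X$ is an $L_1$-predual with the DP, then $X\pten Y$ fails the DP for some $Y$ with the DP. If $\mu$ is atomless and $L_1(\mu)\neq\{0\}$, then $L_1(\mu)\iten Y$ fails the DP for some separable $Y$ with the DP.
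\end{corollary}

\begin{proof}
In both cases $Z$ is an infinite-dimensional $L_1$-space. By Theorem \ref{thm:B}, it suffices to rule out the splitting property. Let $F$ be spanned by disjoint $f_1,f_2\in S_Z$, and let $E$ contain unit vectors which norm $f_1\pm f_2$ up to $\eta$. Suppose that $T$ and $z$ satisfy (a)--(c). By (b), $\|Tf_1\pm Tf_2\|\geq2-3\eta$. In an $L_1$-space we have $\||f|\vee|g|\|=\frac12(\|f+g\|+\|f-g\|)$. Integrating
$$(|Tf_1|\vee|Tf_2|)+|z|\leq(|Tf_1|\vee|z|)+(|Tf_2|\vee|z|)$$
and using (a), we get $\|z\|\leq3\eta$. This contradicts (c) if $\eta\leq1/4$.
\end{proof}

These failures are of a different kind from those in \cite{ham2}. The projective products in Corollary \ref{cor:classical} have $2$-rough norms \cite{rtv}, and the injective ones have the diameter two property \cite{rz}. So the exposed points found in \cite{ham2} cannot occur in them.

\subsection{Exposed points and differentiability}
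In the rest of the paper, $X$ is the space of Section \ref{sec:A}. As in \cite{ham2}, the next proof uses the normalised trace on a Euclidean block.

\begin{proposition}
The norm of $X\pten X$ has a point of Fr\'echet differentiability, and $B_{X\iten X}$ has a strongly exposed point.
\end{proposition}

\begin{proof}
Take orthonormal bases $\mathcal B_0,\mathcal B_1,\mathcal B_2$ of $H$ such that the sets $\pm\mathcal B_k$ are pairwise disjoint. Take a continuous partition of unity $(m_k)$ on $S_H$ with $m_k=1$ near $\pm\mathcal B_k$. Let $(Z,J,P,R_k)$ be either
$$\big(X,\ J_1,\ P_1,\ \tfrac13J_2P_2+M_{1\otimes m_k}\big)\quad\text{or}\quad\big(X^*,\ P_2^*,\ J_2^*,\ (\tfrac13J_1P_1+M_{m_k\otimes1})^*\big).$$
Then $I=JP+R_0+R_1+R_2$, and for small $a>0$,
\begin{equation}\label{eq:flat}
\|Je\pm aR_kx\|\leq1\qquad(x\in B_Z,\ e\in\mathcal B_l,\ l\neq k).
\end{equation}
Indeed, in the first case it suffices to take $x=\iota_nf$ with $f\in B_D$. There we use convexity, \eqref{eq:jrho}, and the bound $\|je\pm am_kf^\circ\|\leq1$ for small $a$. In the second case we evaluate at $\iota_nf$ and use convexity, \eqref{eq:pphi}, and the bound $|\langle e,s_n\rangle|+2am_k(s_n)\leq1$ for small $a$.

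Let $G$ be a bilinear form on $Z$ with $\|G\|\leq1$, and let $\delta$ be the distance from $G(J\cdot,J\cdot)$ to the inner product of $H$. Given $x,y\in B_Z$ and indices $k,k'$, choose $l\neq k,k'$. By \eqref{eq:flat},
$$G(Je+saR_kx,\ Je+taR_{k'}y)\leq1\qquad(e\in\mathcal B_l,\ |s|,|t|\leq1).$$
Averaging over signs shows that $a|G(R_kx,Je)|$, $a|G(Je,R_{k'}y)|$ and $a^2|G(R_kx,R_{k'}y)|$ are at most $\delta$. Since $\mathcal B_l$ spans $H$, we get $\|G-\langle P\cdot,P\cdot\rangle\|=O(\delta)$.

Now $\delta\to0$ when $\frac14\sum_{e\in\mathcal B_0}G(Je,Je)\to1$, because the identity is the only contraction of $H$ with trace $4$. For $Z=X$, \v Smulyan's criterion gives Fr\'echet differentiability at $\frac14\sum_{e\in\mathcal B_0}J_1e\otimes J_1e$. For $Z=X^*$, it follows that $\sum_{e\in\mathcal B_0}J_2e\otimes J_2e$ is strongly exposed in $B_{X\iten X}$.
\end{proof}

\subsection{Crossnorms without the metric mapping property}

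\begin{proposition}
There is a norm $\varepsilon\leq\alpha\leq\pi$ on $X\otimes X$ whose completion has the DP.
\end{proposition}

\begin{proof}
Call a pair of norms $\varepsilon\leq p\leq q\leq\pi$ a \emph{gap} if $p$ and $q$ are not equivalent on any finite-codimensional subspace of $X\otimes X$. The pair $(\varepsilon,\pi)$ is a gap. Indeed, $X$ contains a complemented copy of $\ell_1$. In $\ell_1\otimes\ell_1$, disjointly supported Hadamard matrices of increasing size, normalised for $\pi$, form an $\ell_1$-basis for $\pi$ and tend to zero for $\varepsilon$.

Let $(p,q)$ be a gap, let $q(u)=q(v)=1$, and let $\delta=2/m$ with $m\geq3$ an integer. Take functionals $G,G'$ of $q$-norm one with $G(u)=G'(v)=1$. There is a biorthogonal system $(w_i,K_i)_{i\leq m}$ such that
$$G(w_i)=G'(w_i)=K_i(u)=K_i(v)=0,\qquad p(w_i)\leq\delta/2,\qquad q^*(K_i)\leq\delta/2.$$
To construct it, put $M=\spn\{u,v,w_1,\dots,w_{i-1}\}$. Choose $w_i$ with $p(w_i)\leq\delta/2$ and $q(w_i)\geq6/\delta$ in the common kernel of $G,G',K_1,\dots,K_{i-1}$ and of finitely many functionals which $\frac12$-norm $(M,q)$. Then $w_i$ has $q$-distance at least $2/\delta$ from $M$, and the Hahn--Banach theorem gives $K_i$. Put
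$$v_i=(1-\delta)v+w_i-\frac1m\sum_kw_k,\qquad G_i=(1-\delta)G+(1-\delta)^2(1-G(v))K_i.$$
Then $p(v_i)\leq1$, $q^*(G_i)\leq1$, $|G_i(v_k)|\leq1$ and $G_i(u+v_i)\geq2-4\delta$.

Let $p'$ be the maximum of $p$, $|G|$, $|G'|$ and the $|G_i|$. Let $q'$ be the gauge of the convex hull of the $q$-ball and the vectors $\pm v_i$. Then $p\leq p'\leq q'\leq q$. The pair $(p',q')$ is a gap, since $q'$ is equivalent to $q$ and $p'=p$ on a finite-codimensional subspace. Every norm $\alpha$ between $p'$ and $q'$ satisfies
$$\alpha(u)=\alpha(v)=1,\qquad\alpha(v_i)\leq1,\qquad\alpha(u+v_i)\geq2-4\delta,$$
and the mean of the $v_i$ is $(1-\delta)v$.

Repeat this step for all $m$ and all pairs from a countable $\pi$-dense set of non-zero tensors, normalising each pair by the current $q$. The decreasing limit $\alpha$ of the norms $q$ lies in all the gaps so constructed. Its completion therefore satisfies the slice characterisation of the DP.
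\end{proof}

\begin{thebibliography}{99}

\bibitem{br} J. Becerra Guerrero and A. Rodr\'iguez-Palacios, \emph{Banach spaces with the Daugavet property, and the centralizer}, J. Funct. Anal. 254 (2008), 2294--2302.

\bibitem{bros} J. Bourgain and H. P. Rosenthal, \emph{Martingales valued in certain subspaces of $L^1$}, Israel J. Math. 37 (1980), 54--75.

\bibitem{dean} D. W. Dean, \emph{The equation $L(E,X^{**})=L(E,X)^{**}$ and the principle of local reflexivity}, Proc. Amer. Math. Soc. 40 (1973), 146--148.

\bibitem{df} A. Defant and K. Floret, \emph{Tensor Norms and Operator Ideals}, North-Holland, 1993.

\bibitem{flo} K. Floret, \emph{Natural norms on symmetric tensor products of normed spaces}, Note Mat. 17 (1997), 153--188.

\bibitem{gro} A. Grothendieck, \emph{Une caract\'erisation vectorielle-m\'etrique des espaces $L^1$}, Canad. J. Math. 7 (1955), 552--561.

\bibitem{ham1} S. Hamad, \emph{On the weak operator Daugavet property and poor subspaces}, arXiv:2608.11098.

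\bibitem{ham2} S. Hamad, \emph{Tensor products and the isomorphic theory of Daugavet spaces}, arXiv:2611.02060.

\bibitem{hww} P. Harmand, D. Werner and W. Werner, \emph{$M$-Ideals in Banach Spaces and Banach Algebras}, Lecture Notes in Math. 1547, Springer, 1993.

\bibitem{kkw} V. Kadets, N. Kalton and D. Werner, \emph{Remarks on rich subspaces of Banach spaces}, Studia Math. 159 (2003), 195--206.

\bibitem{kshw} V. Kadets, V. Shepelska and D. Werner, \emph{Quotients of Banach spaces with the Daugavet property}, Bull. Pol. Acad. Sci. Math. 56 (2008), 131--147.

\bibitem{kssw} V. Kadets, R. Shvidkoy, G. Sirotkin and D. Werner, \emph{Banach spaces with the Daugavet property}, Trans. Amer. Math. Soc. 352 (2000), 855--873.

\bibitem{kw} V. Kadets and D. Werner, \emph{A Banach space with the Schur and the Daugavet property}, Proc. Amer. Math. Soc. 132 (2004), 1765--1773.

\bibitem{llr} J. Langemets, V. Lima and A. Rueda Zoca, \emph{Octahedral norms in tensor products of Banach spaces}, Q. J. Math. 68 (2017), 1247--1260.

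\bibitem{mr} M. Mart\'in and A. Rueda Zoca, \emph{Daugavet property in projective symmetric tensor products of Banach spaces}, Banach J. Math. Anal. 16 (2022), article 35.

\bibitem{rz} A. Rueda Zoca, \emph{Weak operator Daugavet property and weakly open sets in tensor product spaces}, Rev. Mat. Complut. 39 (2026), 149--164.

\bibitem{rtv} A. Rueda Zoca, P. Tradacete and I. Villanueva, \emph{Daugavet property in tensor product spaces}, J. Inst. Math. Jussieu 20 (2021), 1409--1428.

\bibitem{st} G. Samorodnitsky and M. S. Taqqu, \emph{Stable Non-Gaussian Random Processes}, Chapman \& Hall, 1994.

\bibitem{shv} R. V. Shvidkoy, \emph{Geometric aspects of the Daugavet property}, J. Funct. Anal. 176 (2000), 198--212.

\bibitem{werner} D. Werner, \emph{Recent progress on the Daugavet property}, Irish Math. Soc. Bull. 46 (2001), 77--97.

\end{thebibliography}

\end{document}
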